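\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Continuity of directional entropy for algebraic actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer Milnor's continuity question for actions of $\Z^d$ by automorphisms of
compact abelian groups. For every $k\leq d$, the $k$-dimensional directional entropy
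is a Lipschitz function of the $k$-plane as soon as it is finite on the coordinate
planes. No expansiveness is assumed. We also compute this entropy, in rational and
irrational directions, as a toric height. This extends to all $k$ the formulas of
Lind, Schmidt and Ward \cite{LSW} for $k=d$ and of Einsiedler and Lind \cite{EL}
for $k=1$.
\end{abstract}

\maketitle

\section{Introduction}

Directional entropy measures the complexity of a $\Z^d$-action along a subspace of
$\R^d$. We study it for actions by automorphisms of compact metrizable abelian groups,
called algebraic actions. The difficulty already appears for the shift on
$$X=\left\{x\in \T^{\Z^3}:\ x_n+x_{n+e_1}+x_{n+e_2}=0 \text{ and } x_{n+e_3}=2x_n
\text{ for all } n\right\},\qquad \T=\R/\Z .$$
This action has zero entropy and its nontrivial elements have infinite entropy, so the
relevant quantity is the entropy $h_2(V)$ per unit area along a plane $V$. For rational
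$V$ it is the entropy of the subaction of $V\cap\Z^3$ divided by the covolume of this
lattice. By \cite{LSW} that entropy is the Mahler measure of a polynomial obtained by
elimination. The degree of this polynomial blows up as $V$ approaches an irrational
plane, and the formula does not show whether the values converge. Coding arguments do
not apply either, because the nonexpansive planes of this action fill a set with
nonempty interior \cite{BL,ELMW}.

Milnor \cite{Mil} defined the $k$-dimensional directional entropy $h_k$ in the setting
of cellular automata and asked whether directional entropy is continuous. For algebraic
actions we give a complete answer.

\begin{theorem}\label{cont}
Let $\alpha$ be an algebraic $\Z^d$-action and let $1\leq k\leq d$. Assume that the
restrictions of $\alpha$ to the coordinate subgroups of rank $k$ have finite entropy,
and let $\mathsf h$ be the sum of these entropies. Then $V\mapsto h_k(V)$ is finite
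and Lipschitz on the Grassmannian of $k$-planes, with a constant at most
$C(d)\,\mathsf h$. It coincides with the directional entropy of Haar measure.
\end{theorem}

The hypothesis is clearly necessary for $h_k$ to be finite. The theorem comes from an
entropy formula. Let $M$ be the dual group, seen as a module over
$R=\Z[u_1^{\pm1},\dots,u_d^{\pm1}]$. Milnor's entropy $\eta(K)$ of a compact set
$K\subset\R^d$ is the growth rate, at scale $r^k$, of the information carried by the
window $rK$, and $h_k(V)$ is the entropy of a unit cube of $V$. To a prime ideal $\p$
of $R$ and a lattice polytope $P$ we attach an arithmetic intersection number
$\Phi_\p(P)$, the toric height of $\Spec R/\p$ with respect to $P$. The function
$\Phi_\p$ extends continuously to convex bodies.

\begin{theorem}\label{form}
Under the hypothesis of Theorem \ref{cont}, let $K$ be a $k$-dimensional cube in any
position, or a convex body with nonempty interior. Then
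$$\eta(K)=\sum_{\dim R/\p=k}\operatorname{length}(M_\p)\,\Phi_\p(K),$$
with the convention $\infty\cdot0=0$. The right-hand side is defined for all convex
bodies. It is monotone, continuous, and a homogeneous polynomial of degree $k$ under
Minkowski combinations.
\end{theorem}

For one-dimensional cellular automata, Smillie \cite{Smi} showed that topological
directional entropy can be discontinuous, and Park \cite{Park} proved continuity for
invariant measures. For general actions Boyle and Lind \cite{BL} proved continuity on
the open set of expansive planes. For algebraic actions the case $k=d$ is the Mahler
measure formula \cite{LSW}. For $k=1$ the entropy is a piecewise linear seminorm given
by local Lyapunov exponents \cite{EL}, see also \cite{MW}. The entropy rank was related
to Krull dimension in \cite{ELMW}. To our knowledge, continuity across nonexpansive
planes and a formula valid in all directions were open for $2\leq k<d$.

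Upper bounds, and the case of bodies with interior, rest on the arithmetic
Hilbert--Samuel theorem. The main new step is the lower bound along an irrational
plane, where only a strip of bounded thickness is available. We prove that one
thickness and one resolution compute the entropy along all rational planes at once
(Proposition \ref{unif}). Subadditivity then carries the estimate to every plane.

Section \ref{heights} collects the facts we need on toric heights. Section
\ref{relations} deals with relations supported in a polytope. In Section \ref{actions}
we define the entropies. Bodies with interior are treated in Section \ref{bodies}, and
planes in Section \ref{planes}, where both theorems are proved.

\section{Background on toric heights}\label{heights}

\subsection{Polytopes and prime ideals}

A \textbf{convex body} is a nonempty compact convex subset of $\R^d$, possibly without
interior. A polytope is a \textbf{lattice} (resp. \textbf{rational}) polytope if its
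vertices lie in $\Z^d$ (resp. $\Q^d$). For $A\subset\R^d$ we write $R_A$ for the group
of Laurent polynomials supported in $A$, and $A^t$ for the set of points at Euclidean
distance at most $t$ from $A$.

The \textbf{dimension} of a prime ideal $\p$ is the Krull dimension of $R/\p$, and its
\textbf{characteristic} is that of $R/\p$. The dimension is the transcendence degree of
$\Frac(R/\p)$ over the prime field, plus one in characteristic zero.

\subsection{Heights}

Let $P$ be a lattice polytope and let $Y$ be a projective toric scheme over $\Z$ whose
fan refines the normal fan of $P$. The monomials $z^n$, $n\in P\cap\Z^d$, generate a
line bundle on $Y$. With the canonical metric
$\|z^n\|=|z^n|/\max_{m\in P\cap\Z^d}|z^m|$ it is a semipositive metrized line bundle
$\overline{\mathcal L}_P$, and
$\overline{\mathcal L}_{P+P'}\simeq\overline{\mathcal L}_P\otimes\overline{\mathcal L}_{P'}$.
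For $\p$ of dimension $j$, let $\mathcal V_\p$ be the closure of $\Spec R/\p$ in $Y$.
The \textbf{height} of $\p$ with respect to $P$ is
$$\Phi_\p(P)=\frac1{j!}\left(\overline{\mathcal L}_P^{\,j}\cdot\mathcal V_\p\right).$$
In characteristic $p>0$ the intersection number is $\log p$ times the usual degree over
$\F_p$. We refer to \cite{BGS,Mai,BPS} for these numbers. They are multilinear and
satisfy the projection formula. Hence $\Phi_\p(P)$ does not depend on $Y$ and is
invariant under integer translations of $P$. Moreover
\begin{equation}\label{poly}
(a_1,\dots,a_s)\in\Z_{\geq0}^s\longmapsto\Phi_\p(a_1P_1+\dots+a_sP_s)
\quad\text{is a homogeneous polynomial of degree } j .
\end{equation}

Let $\Lambda\subset\Z^d$ be a subgroup with basis $n_1,\dots,n_k$, and let
$\Pi=[0,n_1]+\dots+[0,n_k]$. For $\p$ of dimension at most $k$, the prime ideal
$\q=\p\cap\Z[\Lambda]$ is nonzero. If $\q=(f)$ is principal, then $\p$ has dimension
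$k$ and $\rho=[\Frac(R/\p):\Frac(\Z[\Lambda]/\q)]$ is finite. In this case we put
$\mu(\p,\Lambda)=\rho\, m(f)$, where $m(f)$ is the logarithmic Mahler measure, that is,
the mean of $\log|f|$ on the unit torus. If $\q$ is not principal we put
$\mu(\p,\Lambda)=0$.

\begin{lemma}\label{para}
If $\p$ has dimension $k$, then $\Phi_\p(\Pi)=\mu(\p,\Lambda)$.
\end{lemma}

\begin{proof}
The bundle $\overline{\mathcal L}_\Pi$ is the pullback of
$\overline{\mathcal L}_{[0,1]^k}$ by the morphism $Y\to(\mathbb P^1_\Z)^k$ extending
$(z^{n_1},\dots,z^{n_k})$. If $\q$ is not principal, the image of $\mathcal V_\p$ has
dimension less than $k$, so the height vanishes. If $\q=(f)$, the direct image of
$\mathcal V_\p$ is $\rho$ times the closure of $\{f=0\}$. By Maillot's formula
\cite[Proposition 7.2.1]{Mai}, the intersection number of this hypersurface is $m(f)$
times the degree $k!$ of $(\mathbb P^1)^k$. When $f$ is a prime number this is the
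definition.
\end{proof}

\subsection{The Hilbert--Samuel estimate}\label{HSsec}

Call a lattice polytope $P$ \textbf{good} if $0$ lies in its interior and, for every
integer $r\geq1$, each lattice point of $rP$ is a sum of $r$ lattice points of $P$.
Every $d$-dimensional lattice polytope has a multiple with a good integer translate.
For good $P$ the graded ring $\widetilde R=\bigoplus_rR_{rP}T^r$ is generated in degree
one, and $\widetilde R[T^{-1}]=R[T^{\pm1}]$. We may take
$Y=\Proj\widetilde R\subset\mathbb P^N_\Z$. Then $\overline{\mathcal L}_P$ is
$\mathcal O(1)$ with the metric given by $\max_i|x_i|$. The homogeneous ideal of
$\mathcal V_\p$ is $\widetilde\p=\bigoplus_rI_rT^r$, where $I_r=\p\cap R_{rP}$.

Suppose that $\p$ has characteristic zero and dimension $j$. Then $I_r$ is a primitive
sublattice of $R_{rP}$, of corank $\rho_r=O(r^{j-1})$. Declare the monomials
orthonormal and let $D_r$ be the covolume of $I_r$ in its real span. The next estimate
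is known, see \cite{Ran,Haj}. We recall how it follows from two standard theorems.

\begin{lemma}\label{HS}
We have $\log D_r=\Phi_\p(P)r^j+o(r^j)$.
\end{lemma}

\begin{proof}
For large $r$ the lattice $R_{rP}/I_r$ equals $H^0(\mathcal V_\p,\mathcal O(r))$. Its
covolume for the Euclidean quotient norm $\|\cdot\|_q$ is $1/D_r$. Let
$\|\cdot\|_\infty$ be the supremum norm on $\mathcal V_\p(\mathbb C)$. Our metric is a
uniform limit of smooth metrics of positive curvature, so the following two results
apply.

The arithmetic Hilbert--Samuel theorem \cite[Theorem 1.4]{Zh} states that the logarithm
of the volume of the unit ball of $\|\cdot\|_\infty$, divided by the covolume of the
lattice, is $\Phi_\p(P)r^j+o(r^j)$. The extension theorem (\cite{Zh}, see also
\cite{Bost,Ran}) states that for $\delta>0$ and large $r$, every section $s$ of
$\mathcal O(r)$ on the reduced variety $\mathcal V_\p(\mathbb C)$ extends to
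$\mathbb P^N(\mathbb C)$ with supremum norm at most $e^{\delta r}\|s\|_\infty$.

Restricting such an extension to the unit torus and using Parseval's identity gives
$\|s\|_q\leq e^{\delta r}\|s\|_\infty$. Conversely
$\|s\|_\infty\leq\sharp(rP\cap\Z^d)^{1/2}\|s\|_q$. The logarithmic volumes of the two
unit balls therefore differ by $o(r\rho_r)=o(r^j)$. That of the Euclidean ball is
$O(\rho_r\log\rho_r)=o(r^j)$.
\end{proof}

\section{Relations supported in a polytope}\label{relations}

Let $f$ be supported in a polytope $P$ and let $\theta$ be a linear form. The
\textbf{face polynomial} $f^\theta$ is the sum of the terms of $f$ located where
$\theta$ reaches its maximum on $P$. It may be zero.

\subsection{A sparse Nullstellensatz}

The following lemma combines the Koszul complex with toric vanishing. This argument is
classical in elimination theory, compare \cite{Tui} and \cite[Appendix B]{Laz}.

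\begin{lemma}\label{null}
Let $L$ be a field and $P\subset\R^c$ a $c$-dimensional lattice polytope. Let
$f_1,\dots,f_m\in L[\Z^c]$ be supported in $P$. Assume that for every nonzero integral
form $\theta$, the polynomials $f_i^\theta$ have no common zero in
$(\overline L^*)^c$. Then:
\begin{enumerate}
\item $L[\Z^c]/(f_1,\dots,f_m)$ is spanned over $L$ by the monomials of $(c+1)P$;
\item every element of $(f_1,\dots,f_m)$ supported in $(c+1)P$ can be written
$\sum_ia_if_i$ with all $a_i$ supported in $cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the projective toric variety of $P$ over $L$. For $j\geq0$ the space
$H^0(Y,\mathcal O(j))$ consists of the polynomials supported in $jP$, and
$H^i(Y,\mathcal O(j))=0$ for $i>0$ \cite[\S7]{Dan}. The $f_i$ are sections of
$\mathcal O(1)$. By assumption their zero scheme $Z$ misses the boundary orbits. Hence
$Z=\Spec L[\Z^c]/(f_1,\dots,f_m)$ is both affine and proper, so it is finite or empty.

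Consider their Koszul complex twisted by $\mathcal O(c+1)$. Its term $K_i$ is a sum of
copies of $\mathcal O(c+1-i)$. Its homology sheaves are supported on $Z$ and so have no
higher cohomology. The hypercohomology in degree zero is therefore
$H^0(Z,\mathcal O_Z(c+1))=L[\Z^c]/(f_1,\dots,f_m)$. On the other hand
$H^i(K_i)=H^i(K_{i+1})=0$ for all $i\geq1$, by toric vanishing if $i\leq c$ and because
$\dim Y=c$ if $i>c$. The spectral sequence with terms $H^q(K_i)$ thus identifies the
same group with the cokernel of $H^0(K_1)\to H^0(K_0)$. This gives both assertions.
\end{proof}

\subsection{One polytope for all directions}

Let $\p$ be a prime ideal and $\F$ the prime field of $\Frac(R/\p)$. Let $I$ be the
ideal generated by $\p$ in $\F[\Z^d]$, and let $e=\dim\F[\Z^d]/I$. The next lemma is an
elementary form of the existence of tropical compactifications \cite{Tev}.

\begin{lemma}\label{grob}
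There are a $d$-dimensional lattice polytope $P$ and $f_1,\dots,f_m\in\p\cap R_P$
generating $I$, such that for every $\theta$ the zero set $W_\theta$ of
$f_1^\theta,\dots,f_m^\theta$ in $\mathbb G_{m,\F}^d$ has dimension at most $e$.
\end{lemma}

\begin{proof}
Take a universal Gr\"obner basis of the homogeneous ideal of the closure of $\{I=0\}$
in $\mathbb P^d_\F$. For each weight, its initial forms generate the initial ideal,
which has the same Hilbert function as the ideal itself \cite[Chapter 1]{Stu}.
Dehomogenizing gives generators $g_1,\dots,g_l$ of $I$ whose terms of top
$\theta$-degree define, for each $\theta$, a set of dimension at most $e$ in the torus.
After clearing denominators or lifting coefficients, we may assume $g_i\in\p$ without
changing the supports.

Let $P$ be the Minkowski sum of $[-1,1]^d$ and the Newton polytopes of the $g_i$. Let
the $f_j$ be all the translates $u^ng_i$ supported in $P$. Given $\theta$ and $i$,
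choose a vertex $n$ maximizing $\theta$ on the sum of the summands other than the
Newton polytope of $g_i$. Then $u^ng_i$ is supported in $P$, and $(u^ng_i)^\theta$ is
$u^n$ times the part of $g_i$ of top $\theta$-degree.
\end{proof}

Now let $V$ be a rational $k$-plane. Put $\Lambda=V\cap\Z^d$ and $c=d-k$, and choose a
splitting $\Z^d=\Lambda\oplus\Lambda'$. Let $\pi$ be the projection onto
$\Lambda'\otimes\R$ along $V$. A ring homomorphism from $\Z[\Lambda]$ to a field $L$
induces a map $R\to L[\Lambda']$, written $f\mapsto\bar f$. Each $\bar f_j$ is
supported in $\pi(P)$.

\begin{lemma}\label{proj}
Suppose that $L$ contains $\F$ and that the image of $\Lambda$ generates a field of
transcendence degree at least $e$ over $\F$. Then $\bar f_1,\dots,\bar f_m$ and
$\pi(P)$ satisfy the hypothesis of Lemma \ref{null}.
\end{lemma}

\begin{proof}
A nonzero integral form on $\Lambda'$ is the same as a nonzero integral form $\theta$
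on $\Z^d$ vanishing on $\Lambda$. The corresponding face polynomial of $\bar f_j$ is
the image of $f_j^\theta$. A common zero of these would give a point
$z\in W_\theta(\overline L)$ such that $z^n$ is the image of $u^n$ in $L$ for all
$n\in\Lambda$.

The set $W_\theta$ is invariant under the one-parameter subgroup defined by $\theta$,
and this subgroup does not change $z^n$ for $n\in\Lambda$. So all nonempty fibres of
$W_\theta\to\operatorname{Hom}(\Lambda,\mathbb G_m)$ have positive dimension. The
closure of the image is then an $\F$-variety of dimension less than $e$. It cannot
contain a point of transcendence degree at least $e$.
\end{proof}

\section{Algebraic actions}\label{actions}

\subsection{Definitions}

An algebraic action is given by a countable $R$-module $M$. It acts on the dual group
$X=\operatorname{Hom}(M,\T)$ by $(\alpha^nx)(g)=x(u^ng)$, see \cite{Sch}. We denote
Haar measure by $\lambda$ and the distance to $0$ in $\T$ by $\|\cdot\|$. For a finite
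set $G\subset M$ and a bounded set $A\subset\R^d$, put
$$|x|_A=\max\left\{\|x(u^ng)\|:\ g\in G,\ n\in A\cap\Z^d\right\},\qquad
B(A,\epsilon)=\{x\in X:\ |x|_A\leq\epsilon\}.$$
Let $S_\epsilon(A)$ be the logarithm of the least number of sets of
$|\cdot|_A$-diameter at most $\epsilon$ covering $X$. Let
$H_\epsilon(A)=-\log\lambda(B(A,\epsilon))$. The function $S_\epsilon$ is monotone,
invariant under integer translations, and subadditive under unions. A set of diameter
at most $\epsilon$ lies in a translate of $B(A,\epsilon)$. Together with the
consideration of a maximal $\epsilon/2$-separated set, this gives
\begin{equation}\label{SH}
H_\epsilon(A)\leq S_\epsilon(A)\leq H_{\epsilon/4}(A).
\end{equation}

Following \cite{Mil,BL}, the \textbf{$k$-dimensional entropy} of a compact set
$K\subset\R^d$ is
$$\eta(K)=\eta_M(K)=\sup_{G,\epsilon,t}\ \limsup_{r\to\infty}\frac{S_\epsilon((rK)^t)}{r^k}.$$
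The usual definition uses a metric on $X$. It gives the same value, since the
pseudometrics $|x-y|_{\{0\}}$ define the topology of $X$. We write $\underline\eta$ for
the same quantity with $\liminf$ in place of $\limsup$. The \textbf{directional entropy}
of a $k$-plane $V$ is $h_k(V)=\eta(Q)$ for a unit cube $Q$ of $V$.

The functions $\eta$ and $\underline\eta$ are monotone in $K$, translation invariant,
and homogeneous of degree $k$. By \eqref{SH} we may use $H_\epsilon$ to define them.
They are the suprema of their values on the finitely generated submodules of $M$. If
$M$ is finitely generated, we may fix a generating set $G$, since a change of $G$ is
absorbed by $t$ and $\epsilon$. For $M=R/\p$ we always take $G=\{1\}$.

\begin{lemma}\label{super}
For an exact sequence $0\to M'\to M\to M''\to0$ we have
$\underline\eta_M\geq\underline\eta_{M'}+\underline\eta_{M''}$. For a direct sum we have
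$\eta_{M'\oplus M''}\leq\eta_{M'}+\eta_{M''}$.
\end{lemma}

\begin{proof}
Given finite sets $G'\subset M'$ and $G''\subset M''$, let $G$ consist of $G'$ and of
lifts of the elements of $G''$. The projection $X\to X'$ maps $B(A,\epsilon)$ into
$B'(A,\epsilon)$. Each fibre meets $B(A,\epsilon)$ inside a translate of
$B''(A,2\epsilon)\subset X''$. By Fubini's theorem,
$H_\epsilon(A)\geq H'_\epsilon(A)+H''_{2\epsilon}(A)$.

For a direct sum, given $G$, let $G'$ and $G''$ be its sets of components. Then
$B(A,2\epsilon)$ contains $B'(A,\epsilon)\times B''(A,\epsilon)$.
\end{proof}

\subsection{Subactions}\label{sub}

Let $h(\Lambda)$ be the topological entropy of the restriction of $\alpha$ to a
subgroup $\Lambda$ of rank $k$. We use the following results of \cite{LSW}. Entropy is
additive in exact sequences and is the supremum over finitely generated submodules. For
a prime ideal $\q$, the entropy of $\Z[\Lambda]/\q$ is infinite if $\q=0$, is $m(f)$ if
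$\q=(f)\neq0$, and is zero otherwise. It follows that a torsion-free
$\Z[\Lambda]/(f)$-module of rank $\rho$ has entropy $\rho\,m(f)$. In particular $R/\p$
has entropy $\mu(\p,\Lambda)$ when $\p$ has dimension at most $k$.

Let $M$ be finitely generated, of Krull dimension at most $k$, and put
$$\Phi_M=\sum_{\dim R/\p=k}\operatorname{length}(M_\p)\,\Phi_\p .$$
In a prime filtration of $M$, each $\p$ of dimension $k$ occurs
$\operatorname{length}(M_\p)$ times. So Lemma \ref{para} gives
\begin{equation}\label{rat}
h(\Lambda)=\Phi_M(\Pi)
\end{equation}
for the parallelepiped $\Pi$ spanned by a basis of $\Lambda$.

\begin{lemma}\label{dim}
Under the hypothesis of Theorem \ref{cont}, every finitely generated submodule of $M$
has Krull dimension at most $k$.
\end{lemma}

\begin{proof}
Otherwise $M$ contains a copy of $R/\p$ with $\p$ of dimension at least $k+1$. In
characteristic zero, some $k$ of the $u_i$ are algebraically independent modulo $\p$.
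Then $M$ contains $\Z[\Lambda]$ for a coordinate subgroup $\Lambda$ of rank $k$. In
characteristic $p$, some $k+1$ of the $u_i$ are independent, and $M$ contains a free
$\F_p[\Lambda]$-module of infinite rank. In both cases $h(\Lambda)=\infty$.
\end{proof}

\subsection{Haar measure}

For a finite Borel partition $\mathsf P$, write
$\mathsf P^A=\bigvee_{n\in A\cap\Z^d}\alpha^{-n}\mathsf P$. The directional entropy of
Haar measure along $V$ is
$$h_k^\lambda(V)=\sup_{\mathsf P,t}\ \limsup_{r\to\infty}r^{-k}H_\lambda\big(\mathsf P^{(rQ)^t}\big),$$
where $H_\lambda$ is the Shannon entropy and $Q$ is a unit cube of $V$.

\begin{lemma}\label{haar}
We have $h_k^\lambda(V)=h_k(V)$.
\end{lemma}

\begin{proof}
If the atoms of $\mathsf P$ have $|\cdot|_{\{0\}}$-diameter at most $\epsilon$, those of
$\mathsf P^A$ have measure at most $\lambda(B(A,\epsilon))$. Hence
$H_\lambda(\mathsf P^A)\geq H_\epsilon(A)$, and $h_k^\lambda(V)\geq h_k(V)$.

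For the converse we argue as in the usual proof of the variational principle. Fix
$\mathsf P=\{P_i\}$, $t$ and $\delta>0$. Choose compact sets $C_i\subset P_i$ such that
the partition $\mathsf Q$ into $\bigcup_iC_i$ and the sets $P_i\setminus C_i$ has
entropy less than $\delta$. Choose $G$ and $\epsilon$ such that distinct $C_i$ are at
$|\cdot|_{\{0\}}$-distance more than $\epsilon$. If a partition has atoms of
$|\cdot|_A$-diameter at most $\epsilon$, its join with $\mathsf Q^A$ refines
$\mathsf P^A$. Thus
$H_\lambda(\mathsf P^A)\leq S_\epsilon(A)+\delta\,\sharp(A\cap\Z^d)$. The set $(rQ)^t$
contains $O(r^k)$ lattice points, with a constant independent of $\delta$. We conclude
by letting $\delta$ go to zero.
\end{proof}

\section{Entropy of convex bodies}\label{bodies}

In this section $M$ is finitely generated, of Krull dimension at most $k$.

\subsection{Prime modules}

\begin{lemma}\label{prime}
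Let $M=R/\p$ with $\p$ of dimension $j$, and let $P$ be a good polytope. As the integer
$r$ goes to infinity:
\begin{enumerate}
\item for every $C>0$, we have $H_{r^{-C}}(rP)\leq\Phi_\p(P)r^j+o(r^j)$;
\item for some $\epsilon>0$, we have $H_\epsilon(rP)\geq\Phi_\p(P)r^j+o(r^j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In characteristic $p$ and for $\epsilon<1/p$, the set $B(rP,\epsilon)$ is the
annihilator of $R_{rP}/I_r$. So $H_\epsilon(rP)$ is $\log p$ times the Hilbert function
of $\mathcal V_\p$, and both claims follow.

In characteristic zero, let $A=rP\cap\Z^d$ and let $E\subset\R^A$ be the orthogonal
complement of $I_r$. Since $I_r$ is primitive, the image of $X$ in $\T^A$ is the torus
$E/(E\cap\Z^A)$, which has dimension $\rho_r$ and volume $D_r$. Haar measure projects
to the normalized volume. For $\epsilon<1/2$, the Euclidean ball of radius $\epsilon$
in $E$ injects into the image of $B(rP,\epsilon)$. Hence
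$$H_\epsilon(rP)\leq\log D_r+\rho_r\log(\sqrt{\rho_r}/\epsilon),$$
and (1) follows from Lemma \ref{HS}.

For (2), take finitely many homogeneous generators of $\widetilde\p$. Then each $I_r$
is spanned by those translates of finitely many fixed polynomials $g_i\in\p$ which are
supported in $rP$. Let $\epsilon<1/2$ satisfy $\epsilon\|g_i\|_1<1$ for all $i$, where
$\|\cdot\|_1$ is the sum of the absolute values of the coefficients. A point of
$B(rP,\epsilon)$ lifts to some $y\in[-\epsilon,\epsilon]^A$. The scalar product of $y$
with each of the above translates is an integer of absolute value less than $1$, hence
zero. So $y$ lies in the ball of radius $\sqrt{\sharp A}$ of $E$. This gives
$H_\epsilon(rP)\geq\log D_r-\rho_r\log(2\sqrt{\sharp A})$, and we apply Lemma \ref{HS}
again.
\end{proof}

\subsection{Polytopes}

\begin{prop}\label{polytope}
For every $d$-dimensional lattice polytope $P$ we have
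$\underline\eta(P)=\eta(P)=\Phi_M(P)$.
\end{prop}

\begin{proof}
By homogeneity and translation invariance we may assume that $P$ is good. Then
$(rP)^t\subset(r+Ct)P$ for some constant $C$, so it is enough to consider integers $r$
and $t=0$. The bound $\underline\eta(P)\geq\Phi_M(P)$ follows from a prime filtration,
Lemma \ref{super} and Lemma \ref{prime}(2).

For the upper bound, primary decomposition embeds $M$ in a finite direct sum of
quotients, each with a single associated prime. A prime of dimension $k$ in the support
is minimal, so the length at this prime is unchanged. By Lemma \ref{super} we may
therefore assume that $M$ has a single associated prime $\p$, of dimension $j\leq k$.
Let $\ell=\operatorname{length}(M_\p)$ and let $G$ generate $M$. It suffices to prove,
for each $\epsilon>0$, that
\begin{equation}\label{up}
H_\epsilon(rP)\leq\ell\,\Phi_\p(P)r^j+o(r^j).
\end{equation}

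\emph{Positive characteristic.} The group $M_r=R_{rP}\,G$ is finite, and
$H_\epsilon(rP)\leq\log\sharp M_r$. The graded $\widetilde R$-module
$\bigoplus_rM_rT^r$ is finitely generated. Multiplication by $T$ is injective on it,
and inverting $T$ gives $M[T^{\pm1}]$. So its only associated prime is $\widetilde\p$,
with length $\ell$. A graded prime filtration has $\ell$ factors which are shifts of
$\widetilde R/\widetilde\p$. The other factors belong to strictly larger primes and
contribute $o(r^j)$. This proves \eqref{up}.

\emph{Characteristic zero.} The module $M$ embeds in $M_\p$, which is a module over the
Artinian local $\Q$-algebra $R_\p/\operatorname{Ann}(M_\p)$. By Cohen's theorem this
algebra contains a coefficient field $L\simeq\Frac(R/\p)$, and $\dim_LM_\p=\ell$. Write
$u_i=\xi_i(1+\nu_i)$, where $\xi_i\in L$ is the class of $u_i$ and $\nu_i$ is
nilpotent. For $g\in G$ and $n\in\Z^d$ we have, in multi-index notation,
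$$u^ng=\xi^n\sum_a\binom na\nu^ag ,$$
where $a$ ranges over a fixed finite set. Choose an $L$-basis of $M_\p$ in which the
finitely many vectors $\nu^ag$ have coordinates in $R/\p$. Taking coordinates gives an
injective homomorphism of groups $M\to(R/\p)^\ell$.

There is an integer $C$ such that, for $r\geq2$ and $n\in rP$, each coordinate of
$u^ng$ is represented by some $f\in R_{(r+C)P}$ with $\|f\|_1\leq r^C$. The dual
homomorphism $(\widehat{R/\p})^\ell\to X$ is onto, so it preserves Haar measure. It maps
$B((r+C)P,\epsilon r^{-C}/\ell)^\ell$ into $B(rP,\epsilon)$. Now \eqref{up} follows from
Lemma \ref{prime}(1).
\end{proof}

\subsection{Extension to convex bodies}

By homogeneity $\Phi_M$ extends to rational polytopes. Let $\mathsf C=[-1,1]^d$, and
let $\mathsf h$ be the sum of the entropies $h(\Z^J)$ of the coordinate subgroups of
rank $k$. It is finite by \eqref{rat}.

\begin{prop}\label{lip}
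The function $\Phi_M$ extends to a monotone function on convex bodies, which is a
homogeneous polynomial of degree $k$ under Minkowski combinations. On bodies contained
in $\mathsf C$ it is $2k^24^k\mathsf h$-Lipschitz for the Hausdorff distance. Moreover
$\eta(K)\leq\Phi_M(K)$ for every convex body $K$, and
$\underline\eta(K)=\eta(K)=\Phi_M(K)$ if $K$ has nonempty interior.
\end{prop}

\begin{proof}
By \eqref{poly}, $\Phi_M(\sum_ia_i[0,e_i])$ is a homogeneous polynomial of degree $k$
in $a$. Suppose that the $a_i$ are positive integers for $i$ in a set $J$ of size $k$,
and zero otherwise. The entropy of a finite index subaction is multiplied by the index,
so \eqref{rat} shows that the polynomial takes the value $h(\Z^J)\prod_{i\in J}a_i$. No
monomial of degree $k$ involves more than $k$ variables. The polynomial is therefore
$\sum_Jh(\Z^J)\prod_{i\in J}a_i$. In particular $\Phi_M(2\mathsf C)=4^k\mathsf h$.

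For a rational polytope $P$, the function $\varphi_P(s)=\Phi_M(P+s\mathsf C)$ of the
rational variable $s\geq0$ is a polynomial of degree at most $k$. For $s>0$ it equals
$\eta(P+s\mathsf C)$ by Proposition \ref{polytope}. Letting $s$ go to zero shows that
$\Phi_M$ is nonnegative and monotone on all rational polytopes. If $P\subset\mathsf C$,
then $0\leq\varphi_P\leq4^k\mathsf h$ on $[0,1]$. Markov's inequality for polynomials
gives $|\varphi_P'|\leq2k^24^k\mathsf h$ on this interval. So for rational polytopes
$P,P'\subset\mathsf C$ with $P'\subset P+s\mathsf C$ and $s\in[0,1]$ rational,
$$\Phi_M(P')\leq\Phi_M(P)+2k^24^k\mathsf h\,s .$$
For $s>1$ this bound is trivial. Hence $\Phi_M$ extends by continuity and homogeneity
to all convex bodies. Monotonicity and \eqref{poly} pass to the limit.

Finally, every convex body is approximated from outside by $d$-dimensional rational
polytopes. A body with nonempty interior is also approximated by such polytopes from
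inside. The last assertions follow from Proposition \ref{polytope} and the monotonicity
of $\eta$ and $\underline\eta$.
\end{proof}

Let $V$ be a rational $k$-plane and let $\Pi$ be a fundamental parallelepiped of
$\Lambda=V\cap\Z^d$. Applying \eqref{rat} to the finite index subgroups of $\Lambda$,
then using homogeneity and continuity, we see that $\Phi_M$ is proportional to the
$k$-volume on parallelepipeds of $V$. Thus for every unit cube $Q$ of $V$,
\begin{equation}\label{cube}
\Phi_M(Q)=\frac{h(\Lambda)}{\vol(\Pi)} .
\end{equation}
By continuity, for any $k$-plane $V$ the number $\Phi_M(Q)$ does not depend on the unit
cube $Q$ of $V$.

\section{Entropy formula along a plane}\label{planes}

It remains to bound from below the entropy of a $k$-dimensional cube. Until the final
proof we take $M=R/\p$, with $\p$ of dimension $k$. For a lattice $\Lambda$ with basis
$n_1,\dots,n_k$, we write $\Lambda_s=\{\sum_ia_in_i:\ a_i\in\Z,\ 0\leq a_i<s\}$.

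The next proposition is a uniform version, along all rational planes, of Bowen's
entropy expansiveness \cite{Bow}.

\begin{prop}\label{unif}
There are $t_0,\epsilon_0>0$, depending only on $\p$, with the following property. For
every rational $k$-plane $V$, with $\Lambda=V\cap\Z^d$, there is a finite set
$\Sigma\subset V^{t_0}\cap\Z^d$ such that
$$h(\Lambda)\leq\lim_{s\to\infty}s^{-k}S_{\epsilon_0}(\Sigma+\Lambda_s).$$
\end{prop}

\begin{proof}
Take $P$ and $f_1,\dots,f_m$ from Lemma \ref{grob}, and put
$t_0=(d+1)\max_{v\in P}|v|$. In characteristic $p$, choose $\epsilon_0<1/p$. In
characteristic zero, choose $\epsilon_0<1/2$ with $\epsilon_0\|f_j\|_1<1$ for all $j$.

Given $V$, we use the notation of Lemma \ref{proj} and set
$$\Sigma=(c+1)\pi(P)\cap\Lambda' .$$
Each point of $\Sigma$ differs from a point of $(c+1)P$ by a vector of $V$, so
$\Sigma\subset V^{t_0}$. The set $\Sigma+\Lambda$ consists of all $n\in\Z^d$ with
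$\pi(n)\in(c+1)\pi(P)$. The limit in the statement exists by subadditivity. If
$\q=\p\cap\Z[\Lambda]$ is not principal, then $h(\Lambda)=0$ and there is nothing to
prove. So we assume that $\q$ is principal.

\emph{The strip carries all the entropy.} The field $L=\Frac(\Z[\Lambda]/\q)$ has
transcendence degree $e$ over $\F$, namely $k-1$ in characteristic zero and $k$ in
characteristic $p$. By Lemma \ref{proj} and Lemma \ref{null}(1), the vector space
$$M\otimes_{\Z[\Lambda]}L=L[\Lambda']/(\bar f_1,\dots,\bar f_m)$$
is spanned by the $u^n$ with $n\in\Sigma$. These elements thus generate a
$\Z[\Lambda]/\q$-submodule of $M$ with the same rank as $M$. By Subsection \ref{sub} it
has the same entropy, that is,
\begin{equation}\label{strip}
h(\Lambda)=\sup_{\epsilon>0}\ \lim_{s\to\infty}s^{-k}S_\epsilon(\Sigma+\Lambda_s).
\end{equation}
In characteristic $p$ the coordinates $x(u^n)$ lie in $\frac1p\Z/\Z$. So
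$S_\epsilon=S_{\epsilon_0}$ for all $\epsilon\leq\epsilon_0$, and the proof is complete
in this case.

\emph{No entropy is created below the scale $\epsilon_0$.} Assume now that the
characteristic is zero, and apply Lemma \ref{proj} to the field
$L'=\Frac\Z[\Lambda]$. Since $\q\neq0$, the $\bar f_j$ generate the unit ideal of
$L'[\Lambda']$. By Lemma \ref{null}(2), each $u^n$ with $n\in\Sigma$ is a combination of
the $\bar f_j$ with coefficients supported in $c\,\pi(P)$. Clearing denominators, we
find a nonzero $b\in\Z[\Lambda]$ such that each $bu^n$, $n\in\Sigma$, is an integer
combination of translates of the $f_j$ supported in $\Sigma+\Lambda$.

Put $A_s=\Sigma+\Lambda_s$. For all $w\in\Lambda_s$ except $O(s^{k-1})$, and all
$n\in\Sigma$, the polynomial $bu^{n+w}$ is then an integer combination of translates of
the $f_j$ supported in $A_s$. Here and below the implied constants may depend on $V$.

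A point of $B(A_s,\epsilon_0)$ lifts to some $y\in[-\epsilon_0,\epsilon_0]^{A_s}$. By
the choice of $\epsilon_0$, the vector $y$ is orthogonal to every translate of an $f_j$
supported in $A_s$, as in the proof of Lemma \ref{prime}. It is therefore orthogonal to
the above polynomials $bu^{n+w}$. These are linearly independent because $R$ is a
domain, and there are $\sharp A_s-O(s^{k-1})$ of them. So all the lifts $y$ lie in the
unit ball, for the supremum norm, of one subspace of dimension $O(s^{k-1})$.

For fixed $\epsilon>0$, this ball is covered by $\exp O(s^{k-1})$ sets of diameter at
most $\epsilon$. Every set of $|\cdot|_{A_s}$-diameter at most $\epsilon_0$ lies in a
translate of $B(A_s,\epsilon_0)$. Hence
$$S_\epsilon(A_s)\leq S_{\epsilon_0}(A_s)+O(s^{k-1}),$$
and the proposition follows from \eqref{strip}.
\end{proof}

\begin{prop}\label{low}
Let $t_1=t_0+1+\sqrt d$. For every $k$-plane $V$, every unit cube $Q$ of $V$ and every
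$r>0$,
$$S_{\epsilon_0}\big((rQ)^{t_1}\big)\geq\Phi_\p(Q)\,r^k .$$
\end{prop}

\begin{proof}
Fix $r$. Let $Q'$ be a unit cube of a rational $k$-plane $V'$, so close to $Q$ that
$rQ'\subset(rQ)^1$. Let $\Pi$ be the parallelepiped spanned by a basis of
$\Lambda=V'\cap\Z^d$, and let $\Sigma$ be given by Proposition \ref{unif} for $V'$.

Tile $V'$ by translates of $rQ'$. The orthogonal projection of $\Sigma+\Lambda_s$ to
$V'$ lies within bounded distance of $s\Pi$. It is therefore covered by
$(1+o(1))s^k\vol(\Pi)/r^k$ tiles as $s$ goes to infinity. The $t_0$-neighbourhoods of
these tiles cover $\Sigma+\Lambda_s$, and each of them lies in an integer translate of
$(rQ)^{t_1}$. By subadditivity and Proposition \ref{unif},
$$h(\Lambda)\leq\frac{\vol(\Pi)}{r^k}\,S_{\epsilon_0}\big((rQ)^{t_1}\big).$$
By \eqref{cube} this reads $\Phi_\p(Q')\,r^k\leq S_{\epsilon_0}((rQ)^{t_1})$. The
right-hand side does not depend on $Q'$. We let $Q'$ tend to $Q$ and use the continuity
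of $\Phi_\p$ from Proposition \ref{lip}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{cont} and \ref{form}]
Assume first that $M$ is finitely generated. By Lemma \ref{dim} it has Krull dimension
at most $k$. For bodies with nonempty interior the formula is Proposition \ref{lip}.
For a $k$-dimensional cube $Q$, Proposition \ref{low} and homogeneity give
$\underline\eta_{R/\p}(Q)\geq\Phi_\p(Q)$ for each $\p$ of dimension $k$. A prime
filtration and Lemma \ref{super} then give $\underline\eta_M(Q)\geq\Phi_M(Q)$. The
reverse inequality $\eta_M(Q)\leq\Phi_M(Q)$ is in Proposition \ref{lip}.

In general $M$ is an increasing union of finitely generated submodules $M_i$. Both
$\eta_M$ and the lengths of the localizations of $M$ are the suprema of the
corresponding quantities for the $M_i$. So the formula holds with
$\Phi_M=\sup_i\Phi_{M_i}$. The coordinate entropies of $M_i$ are at most those of $M$.
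Hence the $\Phi_{M_i}$ satisfy the Lipschitz bound of Proposition \ref{lip} with the
same constant $\mathsf h$, and they vanish on points. Their limit $\Phi_M$ is therefore
finite and satisfies this bound too. It remains monotone and polynomial under Minkowski
combinations. This proves Theorem \ref{form}.

Two $k$-planes at distance $\delta$ in the Grassmannian contain unit cubes, centered at
the origin, at Hausdorff distance at most $C(d)\delta$. These cubes lie in
$\sqrt d\,\mathsf C$. Since $h_k(V)=\Phi_M(Q)$, the Lipschitz bound of Theorem
\ref{cont} follows by homogeneity. The statement on Haar measure is Lemma \ref{haar}.
\end{proof}

\begin{rem}
The proof also shows that $\underline\eta(K)=\eta(K)$ for the bodies in Theorem
\ref{form}. For the other convex bodies, which have empty interior, we only claim the
inequality $\eta(K)\leq\Phi_M(K)$. This plays no role for directional entropy.
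\end{rem}

\end{document}
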